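\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,float,enumitem}
\setenumerate{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\DEC}{\mathsf{DEC}}
\floatstyle{ruled}
\newfloat{Protocol}{h}{pro}

\title{\textbf{A simple coding scheme for interactive communication\\ with insertions and deletions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Braverman, Gelles, Mao and Ostrovsky proved that every two-party protocol can be simulated at constant rate over a channel on which an adversary inserts and deletes symbols at rate $1/18-\eps$. We give a short, self-contained proof of their theorem. The proof reaches $1/6-\eps$, the optimal rate under their output requirement, which was first attained by Sherstov and Wu.

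Each party keeps a growing ledger and sends one hash value of it per round. The receiver looks for the cheapest explanation of the values it has seen, where a mismatch costs $1$ and a letter of the ledger costs almost nothing. This one rule copes both with lost synchronization and with messages of varying length. The proof uses no code with a distance guarantee, and its only probabilistic step is one union bound.
\end{abstract}

\section{Introduction}

Alice and Bob want to hold a conversation over a channel on which an adversary, Eve, may corrupt a constant fraction of the symbols. Schulman~\cite{schulman96} introduced tree codes and used them to show that this is possible at the price of a constant factor in communication. Braverman and Rao~\cite{BR14} raised the tolerable fraction of substitutions to $1/4-\eps$. Braverman, Gelles, Mao and Ostrovsky~\cite{BGMO} then allowed Eve to insert and delete symbols, so that neither party knows which round the other has reached. They gave a constant-rate scheme for noise rate $1/18-\eps$.

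Their proof has three layers. The first constructs \emph{edit-distance tree codes}, by an induction with a strengthened hypothesis. The second decodes these codes according to a \emph{suffix distance} and counts the correct decodings. The third is a protocol that sends many variable-length messages in parallel, bit by bit, and ends with a vote.

Sherstov and Wu~\cite{SW17} refined this approach and obtained the optimal resilience. It is $1/4-\eps$ in general, and $1/6-\eps$ under the early-output requirement of~\cite{BGMO}, which we adopt here. Haeupler, Shahrasbi and Vitercik~\cite{HSV18} replaced the first layer by a combination of an ordinary tree code and a synchronization string, and showed that the scheme of~\cite{BGMO} then tolerates $1/10-\eps$. They also reduced the problem to that of substitutions. Together with the scheme of Ghaffari and Haeupler~\cite{GH14}, their reduction yields an efficient randomized scheme, but for the smaller rate $1/44-\eps$.

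In this paper we replace all three layers by a direct argument that relies on no earlier result.

\subsection{The model of insertions and deletions}
\label{sec:model}

We use the model of~\cite{BGMO}. Alice sends the first symbol. From then on, a party acts only when it receives a symbol, and it answers with exactly one symbol. Thus there is always a single symbol in transit.

\begin{definition}[Edit Corruption]
In an \emph{edit corruption}, Eve removes the symbol in transit and delivers a symbol of her choice to a party of her choice. We call the delivered symbol \emph{forged}.
\end{definition}

Each party counts its own \emph{rounds}, one for each symbol it sends. A scheme of length $N$ stops once some party has completed round $N$. It \emph{simulates $\pi$ at corruption rate $\rho$} if, for all inputs and all attacks with at most $2\rho N$ edit corruptions, each party outputs the transcript of $\pi$ by its own round $(1-2\rho)N$. The reason for this early deadline is that Eve can keep a party from getting much further.

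\subsection{Results and Techniques}

\begin{theorem}\label{thm:main}
Let $0<\eps<1/6$, and let $\pi$ be a binary protocol that communicates $CC(\pi)$ bits. There is a deterministic scheme of length $O(CC(\pi)/\eps)$, over an alphabet of size $2^{O(1/\eps^3)}$, that simulates $\pi$ at corruption rate $1/6-\eps$. In particular, it communicates $O_\eps(CC(\pi))$ bits.
\end{theorem}

A scheme for some rate also works for every smaller rate, since Eve's budget shrinks and the deadline moves later. Hence the case $\eps=1/9$ already gives the main theorem of~\cite[Theorem~1.3]{BGMO}. The same paper shows that the constant $1/6$ cannot be improved. As in~\cite{BGMO,SW17}, the scheme is not computationally efficient. We neither use nor reprove the existence of edit-distance tree codes.

\medskip\noindent
\textbf{Hashing a growing word.}
The sender holds a word that only grows, and in each round it transmits a hash value of the whole word. The receiver guesses what this word was at each of its own rounds. It pays $1$ for each guess that does not hash to the symbol received, and a tiny amount for each letter of the last guess. A deleted symbol needs no special treatment, since it only means that the word grew more between two receptions.

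Wherever the cheapest sequence of guesses departs from the truth, it costs no more than the truth does. So if it is wrong much more often than Eve forges, there are many hash collisions. The tiny charge per letter confines the wrong guesses to $2^{O(N)}$ possibilities, and a union bound excludes the collisions (Section~\ref{sec:code}).

Random labels that fail in a small fraction of the rounds are the idea behind the potent tree codes of Gelles, Moitra and Sahai~\cite{GMS14}, which were adapted to edit distance in~\cite{BGMO}. Decoding by a path metric that allows for synchronization errors goes back to Gallager~\cite{gallager61}. Covering the bad rounds by disjoint intervals is standard~\cite{schulman96,BGMO}. Our contribution here is Lemma~\ref{lem:decode}, which analyzes the decoder directly and lets the word grow by any amount in a round.

\medskip\noindent
\textbf{A coding scheme with no scheduling.}
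Following Braverman and Rao~\cite{BR14}, the parties announce nodes of the protocol tree by pointing back to earlier announcements. As in their work, the pointer lengths along the correct path telescope, and the output is read off the last decoding. The main obstacle to a constant alphabet in~\cite{BR14,BGMO} is that a long pointer takes many rounds to send, during which the sender may want to send other things.

For our decoder only the \emph{total} length matters. A party can therefore write a whole pointer in one round, even in unary. To keep the total linear, it writes a pointer of length $d$ only after it has wanted to do so $\Omega(\eps d)$ times, a rule modeled on the ``live points'' of~\cite{BGMO}. No message is ever partly sent, so there is nothing to interleave or abort (Section~\ref{sec:scheme}).

\section{Preliminaries}
\label{sec:prelim}

We write $[m]=\{1,\dots,m\}$ and $(s,t]=\{s+1,\dots,t\}$. For strings, $u\preceq v$ means that $u$ is a prefix of $v$, possibly $v$ itself, and $r[1..t]=r_1\cdots r_t$.

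After adding dummy bits, we may assume that $\pi$ has exactly $T=2\,CC(\pi)$ bits, sent alternately with Alice first. Any random coins of $\pi$ are treated as part of the inputs.

\begin{definition}[Protocol Tree]
A \emph{node} is a binary string. The \emph{root} is the empty string, and the children of $z$ are $z0$ and $z1$. At a node $z$ with $|z|<T$, it is Alice's turn if $|z|$ is even and Bob's turn otherwise. That party \emph{owns} both children of $z$, and its input \emph{selects} one of them. Following the selected children from the root $p_0$ gives the \emph{true nodes} $p_1,\dots,p_T$. The transcript of $\pi$ is $p_T$.
\end{definition}

To make the parties symmetric, we pretend that Alice is woken up by a fixed symbol, which we count as forged. An execution is then a sequence of rounds, in each of which one party receives a symbol and sends a symbol. At corruption rate $\rho$, the number of forged symbols is at most
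\[
E=2\rho N+1 .
\]
A symbol that is not forged was sent by the other party in the immediately preceding round of the execution. So the two round counters never differ by more than $E$, and both parties complete round
\[
n=\lfloor N-E\rfloor\le(1-2\rho)N .
\]
This is the round in which they will give their output.

\section{Hashing a growing word}
\label{sec:code}

Fix integers $k\ge3$ and $N\ge1$. The channel alphabet is $[q]$, where $q=6^{30k^3}$. A \emph{word} is a string over the four letters $\Gamma=\{0,1,\star,\#\}$.

\begin{definition}[Short Sequence]
A \emph{program} acts on a word that is initially empty. It is a list of instructions of six kinds: append one of the four letters, erase the last letter (if any), or print the current word. A sequence of words is \emph{short} if it is printed by a program with at most $7k^2N$ instructions.
\end{definition}

A subsequence of a short sequence is short. There are at most $6^{7k^2N}$ short sequences, since a program can be padded at its end with appends.

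\begin{lemma}\label{lem:hash}
There is a function $h:\Gamma^*\to[q]$ with the following property. Let $(u_1,\dots,u_\ell)$ and $(w_1,\dots,w_\ell)$ be short sequences such that the $u_i$ are distinct, and $u_i\ne w_i$ and $h(u_i)=h(w_i)$ for all $i$. Then $\ell<N/k$.
\end{lemma}

\begin{proof}
Choose the values of $h$ uniformly and independently. Fix two short sequences with $\ell\ge N/k$, with distinct $u_i$, and with $u_i\ne w_i$ for all $i$. The graph formed by the edges $\{u_i,w_i\}$ has $V\ge\ell$ vertices. Each component has at least two vertices, so there are $c\le V/2$ components. The probability that $h$ is constant on every component is
\[
q^{c-V}\le q^{-N/(2k)}=6^{-15k^2N}.
\]
There are at most $6^{14k^2N}$ pairs of short sequences, so some $h$ avoids all these events.
\end{proof}

We fix such an $h$, known to both parties and to Eve.

\subsection{Decoding}

\begin{definition}[Chains and Their Cost]
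A \emph{chain} is a sequence of words $v_0\preceq v_1\preceq\dots\preceq v_t$ with $v_0$ empty. Given received symbols $r_1,\dots,r_t$, its \emph{cost at $i\in[t]$} is
\[
\mathbf 1\bigl[h(v_i)\ne r_i\bigr]+\frac{|v_i|-|v_{i-1}|}{2k^2}.
\]
The decoder chooses a chain of least total cost, breaking ties in a fixed way, and returns its last word: $\DEC(r[1..t])=v_t$.
\end{definition}

The minimum exists because only finitely many chains have cost below any given bound. In the next lemma, think of $u_i$ as the sender's word at the moment when the receiver gets its $i$-th symbol, and of $F$ as the positions of the forged symbols.

\begin{lemma}\label{lem:decode}
Let $m\le N$, let $r\in[q]^m$, and let $u=(u_0,\dots,u_m)$ be a chain with $|u_m|\le2kN$. Let $F\subseteq[m]$, and suppose that $r_i=h(u_i)$ and $u_i\ne u_{i-1}$ for all $i\in[m]\setminus F$. Call $t\in[m]$ \emph{good} if $t\notin F$ and
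\[
\DEC(r[1..t])=u_t\preceq\DEC(r).
\]
Then all but at most $2|F|+2N/k$ indices in $[m]$ are good.
\end{lemma}

\begin{proof}
Call $t$ \emph{wrong} if $\DEC(r[1..t])\ne u_t$. We cover the wrong indices by intervals, from right to left. Take the largest wrong $t$ that is not yet covered, and let $v$ be the chain that the decoder chooses on $r[1..t]$. Let $s<t$ be the last index with $v_s=u_s$, which exists since $v_0=u_0$. Cover $(s,t]$, set $w_i=v_i$ for $i\in(s,t]$, and repeat. We call $v_s,\dots,v_t$ a \emph{detour}. The intervals are disjoint, and $w_i\ne u_i$ for every covered~$i$.

Every uncovered $i\notin F$ is good. Indeed, it is not wrong. If $m$ is not wrong, then $u_i\preceq u_m=\DEC(r)$. Otherwise the first interval is $(s,m]$ with $s\ge i$, and $u_i\preceq u_s=v_s\preceq v_m=\DEC(r)$. It remains to count the covered indices outside $F$.

On its interval $(s,t]$, a detour costs no more than $u$ does, since otherwise $(v_0,\dots,v_s,u_{s+1},\dots,u_t)$ would be a cheaper chain than $v$. The total cost of all the detours is therefore at most that of $u$, which is at most $|F|+N/k$. This has two consequences:
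\begin{enumerate}[label=(\alph*)]
\item at most $|F|+N/k$ covered indices $i$ have $h(w_i)\ne r_i$;
\item the detours add at most $2k^2(|F|+N/k)\le 2k^2N+2kN$ letters in total.
\end{enumerate}
Consider the program that writes out $u_m$ letter by letter. On reaching the start $u_s$ of a detour, it follows the detour, prints its words $w_i$, and erases back to $u_s$. By (b), it has at most
\[
2kN+2(2k^2N+2kN)+N\le7k^2N
\]
instructions. So the sequence of the $w_i$ is short. The sequence $(u_1,\dots,u_m)$ is short as well, and the $u_i$ with $i\notin F$ are distinct because their lengths strictly increase. By Lemma~\ref{lem:hash}, fewer than $N/k$ covered indices $i\notin F$ have $h(w_i)=h(u_i)$, that is, $h(w_i)=r_i$. With (a), at most $|F|+2N/k$ indices outside $F$ are covered. Adding the indices in $F$ gives the lemma.
\end{proof}

\section{A coding scheme over a constant-size alphabet}
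\label{sec:scheme}

Each party keeps a word, its \emph{ledger}, and appends one record to it in each round. The record $\star^d\,b\,\#$ means ``the node announced $d$ records ago, extended by $b$''. The decoder may return any word, so we define this for all words.

\begin{definition}[Announcements]
Cut a word after each $\#$ into \emph{records} $1,2,\dots$, and ignore an unterminated last piece. An imaginary record $0$ \emph{announces} the root. Suppose that record $i$ is $\star^d\,b\,\#$, where $1\le d\le i$ and $b$ consists of one or two bits, and that record $i-d$ announces a node $a$. Then record $i$ announces the node $ab$. All other records announce nothing.
\end{definition}

Note that if $u\preceq v$, then the list of nodes announced by $v$ begins with the list announced by $u$.

Both parties run Protocol~\ref{pro:main}. In each round, a party traces the path from the root as far as the announcements allow. If the next node is its own, it requests that node, and it announces the node once it has requested it often enough.

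\begin{Protocol}[H]
\caption{The scheme, for either party}
\label{pro:main}
\small
Start with an empty ledger. In round $i=1,\dots,N$:
\begin{enumerate}[itemsep=2pt]
\item \textbf{Decode.} Receive $r_i$ and let $D=\DEC(r[1..i])$.
\item \textbf{Trace.} Let $z$ be the root. While $|z|<T$:
\begin{enumerate}
\item If it is your turn at $z$, replace $z$ by the child that your input selects. If your ledger does not announce this new $z$, \emph{request} it and end the trace.
\item If it is the other party's turn at $z$, replace $z$ by the child of $z$ that $D$ announces first. If $D$ announces neither child, end the trace.
\end{enumerate}
\item \textbf{Write.} If you have just requested $z$, write $z=ab$, where $b$ is the last two bits of $z$ (or $b=z$ if $|z|=1$). Let $j$ be the number of the record in your ledger that announces $a$. If you have now requested $z$ in at least $(i-j)/k$ rounds, append the record $\star^{i-j}\,b\,\#$. In all other cases, append the record $\#$.
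\item \textbf{Send.} Send $h(\text{ledger})$. If $i=n$, also output $z$.
\end{enumerate}
\end{Protocol}

A party never requests a node that it has already announced, so it announces each node at most once. In Step~3, the node $a$ is either the root or a node of this party that the trace has just passed. Hence $j$ is well defined, and the record $\star^{i-j}\,b\,\#$ announces $z$.

The next two lemmas hold whatever symbols the parties receive. The first says that the rule in Step~3 keeps the ledgers short and hardly delays the true nodes.

\begin{lemma}\label{lem:count}
Each ledger has length at most $2kN$. The two parties together have at most $T+2N/k$ rounds in which a true node is requested.
\end{lemma}

\begin{proof}
A record with $d$ stars announces a node that was requested at least $d/k$ times. A party makes at most $N$ requests and announces each node at most once, so it writes at most $kN$ stars. It writes at most $3N\le kN$ other letters.

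Let $z_1,z_2,\dots$ be the true nodes owned by one party, from the root down. The node $z_{\ell+1}$ can be requested only after $z_\ell$ has been announced, and that happens in the last round in which $z_\ell$ is requested. For each $z_\ell$ that is ever requested, let $i_\ell$ be the last round in which it is requested, and put $i_0=0$. Then every request for $z_\ell$ has $j=i_{\ell-1}$. All but the last of these requests fail the test in Step~3, so their total number is at most $1+(i_\ell-i_{\ell-1})/k$. The sum over $\ell$ is at most $N/k$ plus the number of true nodes that this party owns. Now add the bounds for the two parties.
\end{proof}

\begin{lemma}\label{lem:trace}
Suppose that in some round a party's decoded word $D$ has a prefix $u$ that is a past or present ledger of the other party. If each of $p_1,\dots,p_\ell$ is announced by $u$ or by the party's own ledger, then the trace reaches $p_\ell$ without making a request.
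\end{lemma}

\begin{proof}
A party announces only its own nodes, and only those that its input selects. So at its own turns on the way to $p_\ell$, the tracing party moves to the true child and finds it in its ledger. At the other turns, $u$ announces the true child and not its sibling, so $D$ announces the true child first.
\end{proof}

We can now prove that the scheme is correct.

\begin{theorem}\label{thm:scheme}
Let $0<\eps<1/6$, $k=\lceil2/\eps\rceil$ and $N=\lceil(T+4)/(3\eps)\rceil$. Then Protocol~\ref{pro:main} simulates $\pi$ at corruption rate $\rho=1/6-\eps$.
\end{theorem}

\begin{proof}
By the choice of the parameters,
\begin{equation}\label{eq:slack}
n-2E>N-3E-1=6\eps N-4\ge T+6N/k .
\end{equation}
We show that Alice outputs $p_T$; the proof for Bob is the same. Stop the execution when Alice completes round $n$.

Apply Lemma~\ref{lem:decode} to the symbols received by each party. Take $F$ to be the positions of the forged symbols, and $u_i$ to be the other party's ledger when the $i$-th symbol arrives, with $u_0$ empty. The length bound holds by Lemma~\ref{lem:count}. If the $i$-th symbol is not forged, then the other party has just extended its ledger and sent its hash value, so $u_i\ne u_{i-1}$ and $r_i=h(u_i)$. We conclude that the two parties together have at most $2E+4N/k$ rounds that are not good.

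Each good round of Alice immediately follows a round of Bob. Hence there are at least $n-2E-4N/k$ disjoint pairs that consist of a good round of Bob immediately followed by a good round of Alice. By~\eqref{eq:slack}, this number exceeds $T+2N/k$. So by Lemma~\ref{lem:count}, there is such a pair in which no true node is requested, and therefore none is announced.

All the true nodes must have been announced before this pair. Otherwise, let $p_{\ell+1}$ be the first one that was not. Its owner has a good round in the pair, in which it decodes the other party's present ledger. By Lemma~\ref{lem:trace}, its trace reaches $p_\ell$ and then requests $p_{\ell+1}$, a contradiction.

Let $t$ be Alice's round in the pair. Every true node is announced by her ledger or by Bob's ledger $u_t$. Since $t$ is good, $u_t$ is a prefix of the word that she decodes in round $n$. By Lemma~\ref{lem:trace}, her trace in round $n$ reaches $p_T$, and she outputs it.
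\end{proof}

Since $N=O(CC(\pi)/\eps)$ and $q=6^{30k^3}=2^{O(1/\eps^3)}$, Theorem~\ref{thm:main} follows.

\end{document}
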